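# On the Galois cohomology of quasilocal field extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime, let $n\ge1$, and put $A(R)=H^{n+1}(R,\mathbb Q_p/\mathbb Z_p(n))$; for $n=1$ this is the $p$-component of the Brauer group. Let $M/E$ be a Galois extension with a Galois subextension $F/E$ such that: (i) $\mathrm{Gal}(M/F)$ is a pro-$p$-group; (ii) corestriction is injective on $A(R)$ for the finite subextensions $R$ of $F/E$ and for the minimal subextensions $R$ of $M/E$. We prove that, for every intermediate field $R$ of $M/E$, the map $A(E)\to A(R)$ is onto and kills exactly the classes of order dividing $[R:E]$. This extends Chipchakov's theorem on $p$-quasilocal fields to all cohomological degrees and beyond $p$-extensions. Examples show that (i) cannot be omitted, and that in (ii) it is not enough for the minimal subextensions outside $F$ to kill the classes of order $p$. We also determine the pro-$p$-groups for which the theorem has a group-theoretic analogue, and show that they do not include all groups of Demushkin type.

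## Introduction

If $R$ is a finite extension of a local field $E$, then $\mathrm{Br}(E)\to\mathrm{Br}(R)$ is onto, and its kernel consists of the classes of order dividing $[R:E]$. Chipchakov [Ch1] found the same behaviour in a much larger class of fields. A field $E$ different from its maximal $p$-extension $E(p)$ is called *$p$-quasilocal* if its cyclic extensions of degree $p$ split its central division algebras of index $p$. Such fields occur as residue fields of Henselian fields whose value group is not $p$-divisible and whose $p$-primary Brauer classes have index equal to exponent. The main result of [Ch1], Theorem 4.1, proves the two properties above for $\mathrm{Br}(E)_p$ and all fields $R\subseteq E(p)$. It also shows that these fields $R$ are $p$-quasilocal.

This theorem underlies the abstract local class field theory of [Ch2]. If it is assumed for all primes, its splitting statement extends to nilpotent Galois groups, but to no other finite group [Ch2, Proposition 2.3]. In [Ch3, (2.3)], the $p$-quasilocal property is characterized by the injectivity of corestrictions. In higher degrees, Lemire, Mináč and Swallow [LMS] determined when a single Kummer extension of degree $p$ has trivial Galois action on its cohomology. The group-theoretic analogue of the theorem is known for Poincaré groups [Se, Ch. I, 4.5] and for Demushkin groups of any rank [BN]. It is suggested in [Ch1, Remark 4.7] that it holds for all pro-$p$-groups of Demushkin type.

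Our main result, Theorem 2.1, holds in every cohomological degree and over every field, and it is not restricted to $p$-extensions. It says that the behaviour described above ascends through any normal pro-$p$-subgroup of a Galois group, as soon as it holds for the minimal subextensions of the ground field. In particular, it always ascends through a normal $p$-subgroup of the Frattini subgroup.

When the ground field has characteristic $p$ or contains the $p$-th roots of unity, we need only assume that each minimal subextension concerned kills the classes of order dividing its degree. We do not know whether this weaker assumption suffices over all fields. The literal analogue of Chipchakov's hypothesis would involve only the classes of order $p$. We show that it is insufficient, already for a Galois group of order $75$. We also disprove the suggestion on groups of Demushkin type and give the exact condition that replaces it.

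Throughout, $p$ is a fixed prime, algebraic extensions are separable, and degrees of infinite extensions are supernatural numbers. A finite extension $R\ne E$ is *minimal* if it has no intermediate fields other than $E$ and $R$. A *lattice* is a free $\mathbb Z_p$-module of finite rank on which the group in question acts through a finite quotient. We write $\alpha_R$ for the restriction of a class $\alpha$, and say that $R$ *kills* $\alpha$ if $\alpha_R=0$. Standard facts on cohomology are used as in [NSW] and [Se].

Section 1 contains preliminaries, and Section 2 states the main result. Sections 3 and 4 prepare its proof, which is given in Section 5. Section 6 realizes prescribed Galois modules as Brauer groups and derives the counterexamples. Section 7 treats abstract pro-$p$-groups.

## 1. Preliminaries on corestrictions and cyclic extensions

Fix $n\ge1$ and a field $E$. Define a divisible $p$-primary Galois module $T$ and an integer $m$ by
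$$T=\varinjlim\mu_{p^k}^{\otimes n},\quad m=n+1\quad\text{if }\operatorname{char}E\ne p,$$
$$T=K_n^M(E_{\rm sep})\otimes\mathbb Q_p/\mathbb Z_p,\quad m=1\quad\text{if }\operatorname{char}E=p.$$
Let $T_1$ be the $p$-torsion of $T$. For an algebraic extension $R$ of $E$, put
$$A(R)=H^m(R,T),\qquad A_1(R)=H^m(R,T_1),\qquad B(R)=H^{m-1}(R,T_1).$$
Thus $A(R)$ is Kato's group $H^{n+1}(R,\mathbb Q_p/\mathbb Z_p(n))$, and $A(R)=\mathrm{Br}(R)_p$ when $n=1$. The norm residue theorem [MS, V] and the Bloch–Kato–Gabber theorem [BK, Corollary 2.8] give:

**(1.1)** $H^{m-1}(R,T)\cong K_n^M(R)\otimes\mathbb Q_p/\mathbb Z_p$. In particular, this group is divisible.

Hence $A_1(R)$ is the $p$-torsion of $A(R)$. Note also that $A(R)/pA(R)$ embeds in $H^{m+1}(R,T_1)$. In characteristic $p$ the latter group vanishes, since $\mathrm{cd}_p(R)\le1$. If $R$ contains a primitive $p$-th root of unity, written $\mu_p\subset R$, we identify $T_1$ with $\mathbb F_p$. The ring $H^*(R,\mathbb F_p)$ is then generated in degree one, again by the norm residue theorem.

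We say that a finite extension $R/E$ has *local type* if $\mathrm{cor}_{R/E}$ is injective on $A(R)$, or equivalently on $A_1(R)$. A Galois extension is *quasilocal* if all its finite subextensions have local type. The usual properties of corestriction imply:

**(1.2)** (i) If $R'/R$ and $R/E$ have local type, so does $R'/E$. If $R'/E$ has local type, so does $R'/R$.

(ii) Let $R/E$ have local type. Then $R$ kills $\alpha\in A(E)$ if and only if $[R:E]\alpha=0$. If $p\nmid[R:E]$, then $A(E)\to A(R)$ is bijective. If $R/E$ is Galois, its group acts trivially on $A(R)$.

For a Galois lattice $X$, put $h(X)=H^m(E,X\otimes T)$. This functor is exact in the middle on short exact sequences of lattices. Let $I_{R/E}$ be the kernel of the augmentation on the permutation lattice with basis the $E$-embeddings $R\to E_{\rm sep}$.

**Lemma 1.1.** (i) *The kernel of $\mathrm{cor}_{R/E}$ on $A(R)$ is isomorphic to $h(I_{R/E})$.*

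(ii) *Let $L/E$ be a finite elementary abelian $p$-extension, and let $X$ be a $\mathrm{Gal}(L/E)$-lattice without nonzero fixed vectors. Then $X$ has a finite filtration whose quotients are lattices $I_{R/E}$, with $R\subseteq L$ and $[R:E]=p$.*

*Proof.* (i) By (1.1), the corestriction $H^{m-1}(R,T)\to H^{m-1}(E,T)$ is onto. Apply Shapiro's lemma and the long exact sequence defined by the augmentation.

(ii) The nontrivial simple rational representations are the modules $I_{R/E}\otimes\mathbb Q_p\cong\mathbb Q_p(\zeta_p)$. A stable lattice in such a module is a fractional ideal, so it is isomorphic to $I_{R/E}$. Intersect $X$ with a composition series of $X\otimes\mathbb Q_p$. ∎

Part (i) of the next lemma is known (see [MS], [LMS]), and (ii) and (iii) are contained in [Ch1, Lemma 4.2] when $n=1$. We give a proof that covers all fields at once.

**Lemma 1.2.** *Let $L/E$ be cyclic of degree $p$, with character $\chi\in H^1(E,\mathbb F_p)$.*

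(i) *The kernel of $A_1(E)\to A_1(L)$ is $\chi\cup B(E)$.*

(ii) *$L/E$ has local type if and only if $L$ kills $A_1(E)$.*

(iii) *If $L/E$ has local type, then $A(E)\to A(L)$ is onto.*

(iv) *Suppose that $L/E$ has local type and that $\psi\in H^1(L,\mathbb F_p)$ corestricts to a nonzero multiple of $\chi$. Then $\psi\cup B(L)=A_1(L)$, and $\mathrm{cor}:A_1(L)\to A_1(E)$ is bijective.*

*Proof.* Let $C=\langle\sigma\rangle$ be the Galois group, $\pi=\sigma-1$ and $I=I_{L/E}$. On $I$, the operator $\pi^{p-1}$ is $p$ times an automorphism. There are exact sequences
$$0\to\mathbb Z_p\to\mathbb Z_p[C]\xrightarrow{\pi}I\to0,\qquad 0\to T_1\to I\otimes T\xrightarrow{\pi}I\otimes T\to0,$$
where $t\in T_1$ is sent to $\sum_{g\in C}g\otimes t$.

By the second sequence, the kernel of $\pi$ on $h(I)\subseteq A(L)$ is the image of $A_1(E)$ under restriction. Since $\pi$ is locally nilpotent on $h(I)$, this proves (ii). The first sequence gives (iii).

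For $p=2$, assertion (i) follows from $0\to\mathbb F_2\to\mathbb F_2[C]\to\mathbb F_2\to0$. Let $p>2$ and $Q=H^{m-1}(E,I\otimes T)$. The kernel of $\pi^2$ on $I\otimes T$ is $Y\otimes T_1$, where $Y$ is an extension of $\mathbb F_p$ by $\mathbb F_p$ whose class is a nonzero multiple of $\chi$. Hence $\chi\cup B(E)$ is the kernel of $A_1(E)\to H^m(E,Y\otimes T_1)$.

A class $w\in A_1(E)$ killed by $L$ is the coboundary of some $z\in Q$. Its image in $H^m(E,Y\otimes T_1)$ is the coboundary of $\pi z$ in the sequence defined by $\pi^2$. Multiplication by $\pi$ on $I$ factors through $\mathbb Z_p[C]$, so $\pi z$ lies in the image of the divisible group $H^{m-1}(L,T)$. Thus $\pi z\in pQ\subseteq\pi^2Q$, and $w\in\chi\cup B(E)$. The opposite inclusion is clear.

In (iv), the projection formula shows that corestriction maps $\psi\cup B(L)$ onto $\chi\cup B(E)=A_1(E)$. Both claims now follow from its injectivity. ∎

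## 2. The main result

**Theorem 2.1.** *Let $M/E$ be a Galois extension. Let $F/E$ be a quasilocal Galois subextension such that $\mathrm{Gal}(M/F)$ is a pro-$p$-group. Assume one of the following conditions:*

(a) *every minimal subextension $R/E$ of $M/E$ with $R\not\subseteq F$ has local type;*

(b) *every such $R$ kills the classes in $A(E)$ of order dividing $[R:E]$, and either $\operatorname{char}E=p$ or $\mu_p\subset E$.*

*Then $M/E$ is quasilocal, and every intermediate field $R$ of $M/E$ has the following properties:*

(i) *the map $A(E)\to A(R)$ is onto;*

(ii) *$M/R$ is quasilocal;*

(iii) *$R$ kills $\alpha\in A(E)$ if and only if the order of $\alpha$ divides $[R:E]$;*

(iv) *if $p^\infty$ divides $[R:E]$, then $A(R)=0$.*

Condition (a) and the assumption on $F$ are plainly necessary for $M/E$ to be quasilocal. The theorem is proved in Section 5. Taking $F=E$ and applying Lemma 1.2 (ii), we obtain the following special case.

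**Corollary 2.2.** *Let $M/E$ be a Galois extension in $E(p)$. If its subextensions of degree $p$ kill $A_1(E)$, then* (i)–(iv) *hold for all its intermediate fields.*

The $p$-torsion of a Brauer group is generated by algebras of index $p$ [Me]. So for $n=1$ and $M=E(p)$, the hypothesis of Corollary 2.2 says that $E$ is $p$-quasilocal, and we recover the cohomological assertions of [Ch1, Theorem 4.1]. For $n=1$ and smaller $M$, the corollary can also be extracted from the proof given there. The assertion of [Ch1] on subalgebras extends as follows.

**Corollary 2.3.** *In Theorem 2.1, let $n=1$ and suppose that $p^\infty$ divides $[M:E]$. Let $\Delta$ be a central division $E$-algebra of $p$-power index. Then $\mathrm{ind}(\Delta)=\exp(\Delta)$, and an intermediate field $R$ of $M/E$ embeds in $\Delta$ over $E$ if and only if $[R:E]$ divides $\mathrm{ind}(\Delta)$.*

*Proof.* By Sylow's theorem, $M/E$ has a finite subextension whose degree has $p$-part $\exp(\Delta)$. It splits $\Delta$, so index and exponent agree. By (ii), the same is true over every finite subextension $R$. By (iii),
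$$\mathrm{ind}(\Delta_R)=\mathrm{ind}(\Delta)/\gcd(\mathrm{ind}(\Delta),[R:E]).$$
Finally, $R$ embeds in $\Delta$ exactly when $\mathrm{ind}(\Delta_R)[R:E]=\mathrm{ind}(\Delta)$. ∎

## 3. Galois $p$-extensions

The passage to an invariant character in the next proof is modelled on [Ch1, Lemma 7.2]. The filtration of Lemma 1.1 takes the place of the norm computations in [Ch1, Sections 5 and 6].

**Proposition 3.1.** *A finite Galois $p$-extension $M/E$ is quasilocal if its subextensions of degree $p$ have local type.*

*Proof.* Every nontrivial subextension contains one of degree $p$. By induction on $[M:E]$, it suffices to fix a subextension $F/E$ of degree $p$ and to show that all subextensions of $M/F$ of degree $p$ have local type.

Suppose that one does not. By Lemma 1.2, there is a nonzero linear form $\lambda$ on $A_1(F)$ for which the space
$$\{\psi\in\mathrm{Hom}(\mathrm{Gal}(M/F),\mathbb F_p):\lambda(\psi\cup B(F))=0\}$$
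is nonzero. The group $\mathrm{Gal}(F/E)$ acts trivially on $A_1(F)$, so it preserves this space and fixes a nonzero element $\psi$ of it. The extension $L/F$ defined by $\psi$ does not have local type, and $L/E$ is Galois of degree $p^2$.

If $L/E$ is cyclic, the transfer $\mathrm{Gal}(L/E)\to\mathrm{Gal}(L/F)$ is the $p$-th power map. So $\mathrm{cor}\,\psi$ is a nonzero character of $\mathrm{Gal}(F/E)$. Lemma 1.2 (iv) gives $\psi\cup B(F)=A_1(F)$, a contradiction.

If $L/E$ is not cyclic, then $I_{L/E}$ is filtered by lattices $I_{R/E}$ with $[R:E]=p$. The functor $h$ vanishes on each of them, so $h(I_{L/E})=0$. Thus $L/E$ has local type, and so does $L/F$. This is again a contradiction. ∎

## 4. Coinvariants and divisibility

Throughout this section, $M/E$ is a finite Galois extension with group $G$.

**Lemma 4.1.** *Let $E'$ be the fixed field of a Sylow $p$-subgroup of $G$, and suppose that $E'$ has a cyclic extension of degree $p$ of local type. If $p=2$, assume that $E$ is not formally real. Then $A(E)$ is divisible. Moreover, for every subgroup $H\le G$, corestriction induces an isomorphism from the coinvariants $A_1(M)_H$ onto $A_1(M^H)$.*

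*Proof.* We first construct an algebraic extension $\Omega/E'$ such that

**(4.1)** $A_1(\Omega)=0$, and $H^{m+1}(E',T_1)\to H^{m+1}(\Omega,T_1)$ is injective.

In characteristic $p$, take $\Omega=E_{\rm sep}$.

Let $p=2\ne\operatorname{char}E$, and let $L/E'$ be the given quadratic extension, with character $\chi$. By the Bass–Tate lemma [BT, Ch. I, §5],
$$H^j(L,\mathbb F_2)=H^1(L,\mathbb F_2)\cup H^{j-1}(E',\mathbb F_2)_L .$$
As $L$ kills $H^m(E',\mathbb F_2)$, this group vanishes for $j>m$. Hence multiplication by $\chi$ is injective on $H^j(E',\mathbb F_2)$ for $j>m$. But $\chi^k=\chi\cup(-1)^{k-1}$ vanishes for large $k$, because $E'$ is nonreal [Mi, Theorem 1.4]. So $H^{m+1}(E',\mathbb F_2)=0$, and again $\Omega=E_{\rm sep}$ works.

Let $p$ be odd and different from $\operatorname{char}E$. Consider any cyclic extension $L/R$ of degree $p$ of local type, with group $\langle\sigma\rangle$ and character $\chi$. Then $\chi=\mathrm{cor}\,\psi$ for some $\psi\in H^1(L,\mathbb F_p)$. If $\mu_p\subset R$, this follows from $N_{L/R}(a^{1/p})=a$; the general case follows by corestriction from $L(\mu_p)$. By Lemma 1.2 (iv), $\psi$ defines a cyclic extension of $L$ of degree $p$ of local type, and $\mathrm{cor}:A_1(L)\to A_1(R)$ is onto.

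Put $Y_k=\mathbb F_p[\sigma]/(\sigma-1)^k$. For $2\le k\le p$, the socle of $Y_k$ lies in a copy of $Y_2$. Since $\chi\cup B(R)=A_1(R)$, the map $A_1(R)\to H^m(R,Y_k\otimes T_1)$ induced by the socle is zero. So all the maps in
$$A_1(L)=H^m(R,Y_p\otimes T_1)\to H^m(R,Y_{p-1}\otimes T_1)\to\dots\to A_1(R)$$
are injective. Their composite is onto, so they are bijective. The sequence $0\to\mathbb F_p\to Y_p\to Y_{p-1}\to0$ now shows that $H^{m+1}(R,T_1)\to H^{m+1}(L,T_1)$ is injective. Iterating from $E'$, we obtain an infinite tower of cyclic extensions of degree $p$ of local type. Its union $\Omega$ satisfies (4.1).

Now let $Y$ be a finite $\mathbb F_p[G]$-module. Over $E'$ it has a filtration with quotients $\mathbb F_p$. Induction on its length, using both parts of (4.1), shows that $H^m(\Omega,Y\otimes T_1)=0$ and that $H^{m+1}(E',Y\otimes T_1)$ injects into $H^{m+1}(\Omega,Y\otimes T_1)$. Since $p\nmid[E':E]$, the same injectivity holds for $E$.

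It follows that the connecting maps from degree $m$ to degree $m+1$ vanish over $E$, because they vanish over $\Omega$. Thus $Y\mapsto H^m(E,Y\otimes T_1)$ is right exact. Apply this to
$$\bigoplus_{g\in H}\mathbb F_p[G]\to\mathbb F_p[G]\to\mathbb F_p[G/H]\to0,$$
where the first map is right multiplication by the elements $g-1$. This gives the assertion on coinvariants. Likewise, $A(E)\to H^{m+1}(E,T_1)$ is zero because $A(\Omega)=0$. So $A(E)$ is divisible. ∎

**Lemma 4.2.** *Let $R'/E$ be a finite extension killing the classes in $A(E)$ of order dividing $p^r$. Let $L$ be an intermediate field with $[R':L]=p^{r-1}$. If $A(E)$ is divisible or $r=1$, then $L$ kills $A_1(E)$.*

*Proof.* Write $w\in A_1(E)$ as $p^{r-1}\alpha$. Then $w_L=\mathrm{cor}_{R'/L}(\alpha_{R'})=0$. ∎

**Lemma 4.3.** *Let $G=N\rtimes D$, where $N$ is a minimal normal subgroup of order $p^r$ and $p\nmid|D|$. Put $F=M^N$ and $R=M^D$. Suppose that $F/E$ has local type and that $R$ kills the classes in $A(E)$ of order dividing $p^r$. If $\operatorname{char}E\ne p$ and $\mu_p\not\subset E$, suppose also that $R/E$ has local type. Then every subextension of $M/F$ of degree $p$ has local type.*

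*Proof.* By (1.2), $A(E)\cong A(F)$. Lemma 4.2, with $R'=M$, therefore proves the assertion if $r=1$ or $A(E)$ is divisible. So let $r\ge2$ and $\operatorname{char}E\ne p$. We shall prove that $A(E)$ is divisible.

The space $V=\mathrm{Hom}(N,\mathbb F_p)\subseteq H^1(F,\mathbb F_p)$ is a nontrivial simple $D$-module, whereas $D$ acts trivially on $A_1(F)$. Therefore:

**(4.2)** $V\cup b=0$ for every $b\in B(F)^D$.

*The case $\mu_p\subset E$.* The group $A_1(F)$ is spanned by products of classes from $H^1(E,\mathbb F_p)$, so (4.2) gives $V\cup A_1(F)=0$. Let $T'=\varinjlim\mu_{p^k}^{\otimes(n+1)}$. We claim that $H^m(F,X\otimes T')$ is divisible for every $N$-lattice $X$ without nonzero fixed vectors.

Let first $X=I_{L/F}$, where $L/F$ has character $\chi\in V$. By Lemma 1.2 (i), with $n+1$ in place of $n$, the map $H^{m+1}(F,T')\to H^{m+1}(L,T')$ has kernel $\chi\cup A_1(F)=0$. Thus $H^m(F,X\otimes T')$ is a quotient of $H^m(L,T')$, which is divisible by (1.1).

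Next, let $0\to X'\to X\to X''\to0$ be exact, with the claim true for $X'$ and $X''$. The sequence splits rationally, so the cokernel of $H^m(F,X\otimes T')\to H^m(F,X''\otimes T')$ has finite exponent. It is also divisible, hence zero. So the claim holds for $X$, and Lemma 1.1 (ii) proves it in general.

Take for $X$ the quotient of $\mathbb Z_p[N]$ by its invariants. Then $H^m(F,X\otimes T')$ maps onto the kernel of $H^{m+1}(F,T')\to H^{m+1}(M,T')$. This kernel has finite exponent, so it vanishes. Hence $H^{m+1}(F,\mathbb F_p)$ injects into $H^{m+1}(M,\mathbb F_p)$. But it is spanned by $A_1(F)\cup H^1(F,\mathbb F_p)$, and $M$ kills $A_1(F)$. So it is zero. Consequently $H^{m+1}(E,T_1)=0$, and $A(E)$ is divisible.

*The case $\mu_p\not\subset E$.* Here $p$ is odd. Let $E_\infty$ be the compositum of $E$ with the cyclotomic $\mathbb Z_p$-extension of its prime field. The field $E_\infty(\mu_p)$ contains all $p$-power roots of unity, so $A(E_\infty(\mu_p))$ is divisible by (1.1) for $n+1$. Its direct summand $A(E_\infty)$ is divisible too. We may therefore assume that $\Gamma=\mathrm{Gal}(E_\infty/E)\cong\mathbb Z_p$, with generator $\gamma$. As $G$ has no quotient of order $p$, we have $M\cap E_\infty=E$. A subscript $\infty$ will denote the compositum with $E_\infty$.

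Since $\mathrm{cd}\,\Gamma=1$, the map $h(X)\to H^m(E_\infty,X\otimes T)^\Gamma$ is onto for every $G$-lattice $X$. A nonzero discrete $p$-primary $\Gamma$-module has nonzero invariants. By Lemma 1.1 (i), it follows that $F_\infty/E_\infty$ and $R_\infty/E_\infty$ have local type. The divisible case, applied over $E_\infty$, gives
$$\chi\cup B(F_\infty)=A_1(F_\infty)\qquad(0\ne\chi\in V).$$

Write $B(F_\infty)=B(F_\infty)^D\oplus B'$ as a $D\times\Gamma$-module. By (4.2) over $E_\infty$, we have $\chi\cup B'=A_1(F_\infty)$. The Hochschild–Serre sequence embeds $H^1(\Gamma,B')=B'/(\gamma-1)B'$ into $A_1(F)$, compatibly with $D$. The former group has no nonzero $D$-invariants, and $D$ acts trivially on the latter. Hence $(\gamma-1)B'=B'$.

It follows that $\gamma-1$ is onto on $A_1(F_\infty)\cong A_1(E_\infty)$, that is, $H^1(\Gamma,A_1(E_\infty))=0$. As $A(E_\infty)$ is divisible, so is $A(E_\infty)^\Gamma$. Finally, $A(E)$ is an extension of this group by $H^1(\Gamma,H^{m-1}(E_\infty,T))$, which is a quotient of a divisible group. So $A(E)$ is divisible. ∎

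## 5. Proof of Theorem 2.1

We first prove that $M/E$ is quasilocal. The hypotheses pass to every finite Galois subextension $M_0$, with $F\cap M_0$ in place of $F$. So assume that $G=\mathrm{Gal}(M/E)$ is finite and $M\ne F$.

Choose a minimal normal subgroup $N$ of $G$ inside $\mathrm{Gal}(M/F)$. By induction on $[M:F]$, the extension $M^N/E$ is quasilocal, so we may take $F=M^N$. Put $|N|=p^r$. Every complement $D$ to $N$ is a maximal subgroup of $G$. Either of (a) and (b) therefore implies:

**(5.1)** For every complement $D$ to $N$, the field $M^D$ kills the classes in $A(E)$ of order dividing $p^r$.

Fix a Sylow $p$-subgroup $G_p$ of $G$, and put $E'=M^{G_p}\subseteq F$.

**Case 1: $p\nmid[F:E]$, and $E$ is nonreal if $p=2$.** By the Schur–Zassenhaus theorem, $N$ has a complement. Lemma 4.3 and Proposition 3.1 show that $M/F$ is quasilocal, so $M/E$ has local type. Lemma 4.1 now applies, with $E'=F$. Thus $\mathrm{cor}_{M/R}$ maps $A_1(M)$ onto $A_1(R)$ for every intermediate field $R$. Hence every $R/E$ has local type.

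**Case 2: $p\mid[F:E]$, and $E$ is nonreal if $p=2$.** The extension $F/E'$ has a cyclic subextension of degree $p$, which has local type by (1.2). So Lemma 4.1 applies. As in Case 1, it suffices to prove that $M/E$ has local type. Suppose that it does not.

Put $Z=A_1(M)$ and $W=Z_N\cong A_1(F)$. Then $G$ acts trivially on $W$, and $Z\to W$ is not injective. Let $\mathfrak m$ be the augmentation ideal of $\mathbb F_p[N]$. We have $\mathfrak mZ\ne0$, and hence $\mathfrak mZ/\mathfrak m^2Z\ne0$. The rule $x\otimes z\mapsto(x-1)z$ presents this module as a $G$-quotient of $N\otimes W$, which is a direct sum of copies of the simple module $N$. So $Z$ has a $G$-quotient $Z'$ that fits into an exact sequence
$$0\to N\to Z'\to W\to0$$
and on which $N$ acts nontrivially.

For $z\in Z'$, the formula $c_z(g)=gz-z$ defines a cocycle $G\to N$. Its restriction to $N$ is a $G$-endomorphism, so it is zero or bijective. It is bijective for at least one $z$.

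Choose a nonzero $G_p$-invariant character $\chi:N\to\mathbb F_p$. The maps $\varphi_z=\chi\circ c_z|_{G_p}$ form a group of characters of $G_p$. Let $H$ be their common kernel. Then $Z'/\ker\chi$ is a $G_p$-quotient of $Z_H\cong A_1(M^H)$ on which $G_p$ acts nontrivially. By (1.2), $M^H/E'$ does not have local type. By Proposition 3.1, some $\varphi_z\ne0$ defines an extension $L/E'$ of degree $p$ that does not have local type.

If $c_z|_N=0$, then $L\subseteq F$, contrary to the quasilocality of $F/E$. So $c_z|_N$ is bijective, and $D=c_z^{-1}(0)$ is a complement to $N$ in $G$. The field $R'=M^{D\cap G_p}$ contains both $M^D$ and $L$, and $[R':L]=p^{r-1}$. Since $A(E)$ is divisible, (5.1) and Lemma 4.2 show that $L$ kills $A_1(E)$. But $A_1(E)\cong A_1(E')$ by (1.2). Thus $L/E'$ has local type, a contradiction.

**Case 3: $p=2$ and $E$ is formally real.** The class $(-1)^{n+1}$ is nonzero over every formally real field. So an extension that kills $A_1(E)$ is nonreal. This applies to every extension of local type and even degree.

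If $R/E$ has local type and odd degree, then every ordering of $E$ has at most one prolongation to $R$. Indeed, let $b\in R$ have opposite signs at two prolongations. Then $(b)\cup(-1)^n$ vanishes over just one of the two real closures, which are $E$-isomorphic. So this class does not come from $A_1(E)$, contrary to (1.2).

Fix an ordering of $E$, and let $\tau\in G$ be an associated complex conjugation. The prolongations of the ordering to $M^H$ correspond to the fixed points of $\tau$ on $G/H$.

If $\tau\in N$, then the ordering has $[F:E]$ prolongations to $F$, so $F=E$. Then $G=N$ has order $2$, and (5.1) and Lemma 1.2 finish the proof.

Suppose that $\tau\notin N$. The preceding remarks apply to the real field $F^\tau$. They show that $\langle\tau\rangle$ maps onto a self-centralizing Sylow $2$-subgroup of $G/N$. By Burnside's normal complement theorem, $G/N=\bar O\rtimes\langle\tau\rangle$ with $|\bar O|$ odd. As $\tau$ acts on $\bar O$ without nontrivial fixed points, $\bar O$ is abelian and is inverted by $\tau$.

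Let $O$ be the preimage of $\bar O$ in $G$. We claim that $\tau$ normalizes a complement $O_1$ to $N$ in $O$. If $\bar O$ centralizes $N$, the complement is unique. Otherwise $N^{\bar O}=0$, and $N$ permutes the complements simply transitively. In that case $N\otimes\overline{\mathbb F}_2$ is a sum of eigenspaces for nontrivial characters of $\bar O$, and $\tau$ permutes these eigenspaces freely. So $H^1(\langle\tau\rangle,N)=0$, and $\tau$ fixes a complement.

Now $D=O_1\langle\tau\rangle$ is a complement to $N$ in $G$, and $M^D$ is formally real. This contradicts (5.1). We have proved that $M/E$ is quasilocal in all cases.

It remains to deduce (i)–(iv). Let $R/E$ be finite, and choose a finite Galois extension $M_0/E$ with $R\subseteq M_0\subseteq M$. Choose Sylow $p$-subgroups of $\mathrm{Gal}(M_0/E)$ and $\mathrm{Gal}(M_0/R)$ whose fixed fields $E'$ and $R'$ satisfy $E'\subseteq R'$. The map $A(E)\to A(E')$ is bijective by (1.2). The extension $R'/E'$ is a tower of cyclic extensions of degree $p$ of local type, so $A(E')\to A(R')$ is onto by Lemma 1.2 (iii). As $A(R)\to A(R')$ is injective, (i) follows.

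For finite $R$, assertions (ii) and (iii) are contained in (1.2). All three assertions pass to direct limits, and (iv) follows from (i) and (iii). ∎

## 6. Brauer groups with prescribed Galois action

In this section $n=1$. A lattice $\Lambda$ for a finite group $G$ is *coflasque* if $H^1(H,\Lambda)=0$ for all $H\le G$.

Iterated generic splitting by transfers of Severi–Brauer varieties goes back to [FSS] and [SV]. It is used in [Ch3] to realize divisible torsion groups as Brauer groups of quasilocal fields. We adapt it so as to prescribe the Galois action as well.

**Proposition 6.1.** *Let $\Lambda$ be a coflasque $G$-lattice. There exist a field $E\supseteq\mathbb C$, a Galois extension $M/E$ with group $G$, and isomorphisms*
$$\mathrm{Br}(M^H)_p\cong\mathrm{Hom}_{\mathbb Z_p}(\Lambda^H,\mathbb Q_p/\mathbb Z_p)\qquad(H\le G),$$
*under which corestriction is dual to inclusion and restriction is dual to the trace. In particular:*

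(i) *$M^H/E$ has local type if and only if $\Lambda^H=\Lambda^G$; this is also equivalent to the surjectivity of $\mathrm{Br}(E)_p\to\mathrm{Br}(M^H)_p$;*

(ii) *$M^H$ kills ${}_p\mathrm{Br}(E)$ if and only if $\mathrm{tr}_{G/H}(\Lambda^H)\subseteq p\Lambda^G$.*

*Proof.* Let $e_1,\dots,e_t$ be a basis of the dual lattice of $\Lambda$. Let $G$ permute the variables of $M_0=\mathbb C(x_{g,i},z_{g,i}:g\in G,\ i\le t)$ through the index $g$, and put $E_0=M_0^G$.

For a regular extension $K/E_0$, put $K_H=KM_0^H$ and $\mathcal H(K)=H^2(K,\Lambda\otimes\mu_{p^\infty})$. Define
$$\langle f,y\rangle=\mathrm{cor}_{K_H/K}(f\cup y)\in\mathcal H(K)\qquad(f\in\Lambda^H,\ y\in\mathrm{Br}(K_H)_p).$$
Any homomorphism $\ell:\mathcal H(K)\to\mathbb Q_p/\mathbb Z_p$ gives maps $\theta_H(y)(f)=\ell\langle f,y\rangle$. By the projection formula, they have the required compatibility with restriction and corestriction.

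Fix compatible roots of unity. The symbols $(x_{g,i},z_{g,i})_{p^k}$ then define homomorphisms $y_{g,i}:\mathbb Q_p/\mathbb Z_p\to\mathrm{Br}(M_0)_p$. Iterated residues show that their direct sum is injective. The restriction of $\langle f,y_{1,i}(q)\rangle$ to $M_0$ is $\sum_g gf\otimes y_{g,i}(q)$, so these classes embed $(\Lambda\otimes\mathbb Q_p/\mathbb Z_p)^t$ in $\mathcal H(E_0)$. We may therefore choose $\ell$ with $\ell\langle f,y_{1,i}(q)\rangle=e_i(f)q$. Then $\theta_1$ is onto. By corestriction, so is every $\theta_H$.

Suppose that $(K,\ell)$ has been constructed and that $0\ne y\in\ker\theta_H$. Let $Y$ be the Weil restriction to $K$ of a Severi–Brauer variety of $y$. Then $K(Y)_H$ kills $y$. We claim that $\ell$ vanishes on the kernel of $\mathcal H(K)\to\mathcal H(K(Y))$.

Write $\bar K$ for an algebraic closure and $\bar Y=Y_{\bar K}$. We have $\mathcal H(K)=H^2(K,\Lambda\otimes_{\mathbb Z}\bar K^*)$. By Hilbert's Theorem 90 over $\bar K(Y)$, the kernel in question is the image of $H^1(K,\Lambda\otimes(\bar K(Y)^*/\bar K^*))$. Consider the exact sequence
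$$0\to\bar K^*\to\bar K(Y)^*\to\mathrm{Div}\,\bar Y\to\mathrm{Pic}\,\bar Y\to0.$$
Since $\mathrm{Div}\,\bar Y$ is a permutation module and $\Lambda$ is coflasque, $H^1(K,\Lambda\otimes\mathrm{Div}\,\bar Y)=0$. Thus the kernel is the image of $H^0(K,\Lambda\otimes\mathrm{Pic}\,\bar Y)$ under the double coboundary.

Here $\mathrm{Pic}\,\bar Y=\mathbb Z[G/H]$, and the class of the sequence in $\mathrm{Ext}^2(\mathbb Z[G/H],\bar K^*)=\mathrm{Br}(K_H)$ is $\pm y$. One sees this by projecting $Y_{K_H}$ to the Severi–Brauer variety. So the kernel is $\langle\Lambda^H,y\rangle$, which proves the claim.

As $\mathbb Q_p/\mathbb Z_p$ is divisible, $\ell$ extends to $\mathcal H(K(Y))$. Repeat this step transfinitely, taking unions at limit stages, until all the kernels present over $K$ are killed. Then repeat the whole procedure countably many times. Over the union $E$, all the maps $\theta_H$ are injective, and they remain onto. Put $M=EM_0$. Assertions (i) and (ii) follow by duality. ∎

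**Corollary 6.2.** *For a normal subgroup $N$ of a finite group $G$, the following conditions are equivalent:*

(i) *every Galois extension $M/E$ with group $G$ for which $M^N/E$ is quasilocal is itself quasilocal;*

(ii) *$N$ is a $p$-group contained in the Frattini subgroup $\Phi(G)$.*

*Proof.* Under (ii), all minimal subextensions lie in $M^N$, so Theorem 2.1 gives (i).

If some maximal subgroup $D$ does not contain $N$, apply Proposition 6.1 to $\Lambda=\mathbb Z_p[G/D]$. Here $\Lambda^N=\Lambda^G\ne\Lambda$, so (i) fails.

If $N\le\Phi(G)$ is not a $p$-group, then $N$ is nilpotent and its Hall $p'$-subgroup $N'\ne1$ is normal in $G$. Let $e$ be the averaging idempotent of $N'$. The projective lattice $\Lambda=(1-e)\mathbb Z_p[G]$ is nonzero and has $\Lambda^N=0$, so (i) fails again. ∎

The last example shows that the condition on $\mathrm{Gal}(M/F)$ cannot be omitted from Theorem 2.1. The next one shows that the order $[R:E]$ in condition (b) cannot be replaced by $p$.

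**Proposition 6.3.** *Let $p=5$. There are a field $E\supseteq\mathbb C$ and a Galois extension $M/E$ of degree $75$, with a cyclic cubic subextension $F/E$, such that:*

(i) *$F/E$ is quasilocal;*

(ii) *every other minimal subextension of $M/E$ kills ${}_p\mathrm{Br}(E)$;*

(iii) *$\mathrm{Br}(E)_p\to\mathrm{Br}(M)_p$ is not onto.*

*Proof.* Let $N$ be the additive group of $k=\mathbb F_{25}$, let $D=\mu_3\subset k^*$, and put $G=N\rtimes D$. The maximal subgroups of $G$ are $N$ and the conjugates of $D$. By Proposition 6.1, it suffices to find a coflasque lattice $\Lambda$ with
$$\Lambda^N=\Lambda^G\ne\Lambda,\qquad\mathrm{tr}_{G/D}(\Lambda^D)\subseteq p\Lambda^G.$$

Let $S=\mathbb Z_p[N]=\mathbb Z_p[G/D]$, with augmentation ideal $I$, and let $\nu\in S$ be the sum of the elements of $N$. Put $J=S/\mathbb Z_p\nu=\mathrm{Hom}(I,\mathbb Z_p)$ and $\mathfrak m=I/pI$. Choose a $D$-stable complement to $\mathfrak m^2$ in $\mathfrak m$, and identify it with $N=k$. This gives
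$$\mathfrak m/\mathfrak m^4=N\oplus\mathrm{Sym}^2N\oplus\mathrm{Sym}^3N,$$
where the symmetric powers are taken over $\mathbb F_p$.

Define $\mu:\mathfrak m\to k$ to be zero on $\mathfrak m^4$ and on the first two summands, and to be multiplication in $k$ on $\mathrm{Sym}^3N$. Identifying $k$ with $\mathbb F_p^2$, we regard $\mu$ as a $D$-invariant element of $(J/pJ)^{\oplus2}$.

The elements of $S\mu$ are the maps $z\mapsto\mu(sz)$, with $s\in\mathbb F_p[N]$. Such a map is fixed by $N$ exactly when it vanishes on $\mathfrak m^2$. Testing on $\mathrm{Sym}^3N$ and then on $\mathrm{Sym}^2N$ shows that this forces $s\in\mathfrak m^2$. The induced map $N\to k$ is then multiplication by an element of $k$. Hence:

**(6.1)** Every nonzero $N$-fixed element of $S\mu$ is injective on $N=\mathfrak m/\mathfrak m^2$.

Lift $\mu$ to a $D$-invariant element $\tilde\mu\in J^{\oplus2}$, and put $X=S\tilde\mu+pJ^{\oplus2}$. Define $\Lambda$ by the exact sequence of $G$-lattices
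$$0\to\Lambda\to S^{\oplus3}\to X\to0,\qquad(f_0,f_1,f_2)\mapsto f_0\tilde\mu+p(f_1,f_2).$$
Since $X^N=0$, we have $\Lambda^N=\Lambda^G=(\mathbb Z_p\nu)^{\oplus3}$. The rank of $\Lambda$ is $75-48=27$, so $\Lambda\ne\Lambda^G$.

It is enough to check coflasqueness on subgroups $U\le N$. For these, $H^1(U,\Lambda)=\hat H^0(U,X)$, which vanishes for $U=N$.

Let $U=\langle u\rangle$ have order $p$, and let $x\in X^U$. As a map on $I$, the element $x$ vanishes on $(u-1)I$. This ideal contains $p(u-1)S$, so $x$ vanishes on $(u-1)S$. If the reduction $\bar x\in S\mu$ were nonzero, then $S\bar x$ would contain a nonzero $N$-fixed element vanishing on $u-1$, contrary to (6.1). Hence $x\in p(J^{\oplus2})^U$. Since $\hat H^0(U,J)=H^1(U,\mathbb Z_p)=0$, we get $x\in\mathrm{tr}_U(pJ^{\oplus2})\subseteq\mathrm{tr}_U(X)$. So $\Lambda$ is coflasque.

Finally, let $(f_0,f_1,f_2)\in\Lambda$. As $f_0\mu=0$, the element $f_0$ is a nonunit of the local ring $S$. In $\mathbb F_5[N]\cong\mathbb F_5[a,b]/(a^5,b^5)$, the annihilator of $\mathfrak m^4$ is $\mathfrak m^5$. Since $\mu$ vanishes on $\mathfrak m^4$, both components $\tilde\mu_i$ of $\tilde\mu$ lie in $I^5J+pJ$.

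A nontrivial character $\eta:S\to\mathbb Z_p[\zeta_p]$ therefore sends each $\tilde\mu_i$ into $p\mathbb Z_p[\zeta_p]$. So $\eta(f_i)=-\eta(f_0)\eta(\tilde\mu_i)/p$ is a nonunit for $i=1,2$. Thus all three $f_i$ have augmentation divisible by $p$, and $\nu\Lambda\subseteq p\Lambda^G$. The trace $\Lambda^D\to\Lambda^G$ is multiplication by $\nu$, which completes the proof. ∎

## 7. On pro-$p$-groups of Demushkin type

Let $P$ be an infinite pro-$p$-group, let $m\ge2$, and write $H^j(P)=H^j(P,\mathbb F_p)$. Consider the following condition:

**(D$_r$)** For all linearly independent $\chi_1,\dots,\chi_r\in H^1(P)$, the map
$$H^{m-1}(P)\to H^m(P)^r,\qquad b\mapsto(\chi_i\cup b)_i,$$
is onto.

For $m=2$, the groups satisfying (D$_1$) are those of *Demushkin type* in the sense of [Ch1], and $\dim H^2(P)$ is their *degree*. The group-theoretic form of Chipchakov's theorem, [Ch1, Proposition 4.6 (i)], is condition (ii) below with $m=2$.

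**Theorem 7.1.** *The following conditions are equivalent:*

(i) *$P$ satisfies* (D$_r$) *for all $r$;*

(ii) *every open subgroup $U$ satisfies* (D$_1$)*, and $\mathrm{cor}:H^m(U)\to H^m(P)$ is bijective.*

*When they hold, closed subgroups of infinite index have cohomological dimension less than $m$.*

*Proof.* Assume (ii). Given independent $\chi_1,\dots,\chi_r$ and $w\in H^m(P)$, put $U=\bigcap_{i\ge2}\ker\chi_i$. Then $w=\mathrm{cor}(\chi_1|_U\cup b')$ for some $b'$. The class $b=\mathrm{cor}\,b'$ satisfies $\chi_1\cup b=w$ and $\chi_i\cup b=0$ for $i\ge2$. By symmetry and linearity, (i) follows.

Assume (i). We first prove:

**(7.1)** For every finite $\mathbb F_p[P]$-module $Y$, the map $H^m(P,Y)\to H^m(P,Y_P)$ is injective.

If the action on $Y$ is nontrivial, choose $y\notin Y^P$ that is fixed modulo $Y^P$. The map $g\mapsto(g-1)y$ is a homomorphism from $P$ onto a subspace $Y_0\cong\mathbb F_p^r$ of $Y^P$. By (D$_r$), the connecting map $H^{m-1}(P)\to H^m(P,Y_0)$ of the extension $Y_0+\mathbb F_py$ is onto. Hence $H^m(P,Y_0)\to H^m(P,Y)$ is zero, and $H^m(P,Y)$ injects into $H^m(P,Y/Y_0)$. Since $(Y/Y_0)_P=Y_P$, induction proves (7.1). For uniserial $Y$, only (D$_1$) is needed.

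Taking $Y=\mathbb F_p[P/U]$ shows that all corestrictions to $P$ are injective. By Shapiro's lemma, (7.1) also holds for every open subgroup $U$. Apply it to the extension $Y$ of $\mathbb F_p$ by $\mathbb F_p^r$ defined by $r$ independent characters of $U$. As $Y_U=\mathbb F_p$, the map $H^m(U,\mathbb F_p^r)\to H^m(U,Y)$ is zero. So $U$ satisfies (D$_r$).

It now suffices to prove that corestriction is onto for a maximal subgroup $U=\ker\chi$ of $P$. Let $\mathfrak m$ be the augmentation ideal of $\mathbb F_p[P/U]$. The obstruction to writing $b\in H^{m-1}(P)$ as a corestriction lies in $H^m(P,\mathfrak m)$. By (7.1), this group injects into $H^m(P)$, and the obstruction maps to a nonzero multiple of $\chi\cup b$. Hence:

**(7.2)** $\mathrm{cor}\,H^{m-1}(U)=\{b:\chi\cup b=0\}$.

If $P\cong\mathbb Z_p$, then $H^m(P)=0$. Otherwise choose $\psi$ independent of $\chi$. By (D$_2$), every $w\in H^m(P)$ is of the form $\psi\cup b$ with $\chi\cup b=0$. By (7.2) and the projection formula, $w$ is a corestriction. This proves (ii).

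Finally, under (ii), restriction in degree $m$ from an open subgroup to a proper open subgroup of it is zero. So $H^m$ vanishes for every closed subgroup of infinite index. ∎

**Corollary 7.2.** *Let $m=2$. The conditions of Theorem 7.1 hold for all groups of Demushkin type of degree at most one. They fail for all groups of Demushkin type of finite rank and degree at least two. Moreover, for every $p$ and every $d\ge2$, there is a group of Demushkin type of rank $2d$ and degree $d$ none of whose maximal subgroups is of Demushkin type.*

*Proof.* In degree at most one, (D$_1$) implies every (D$_r$) by linear algebra. If $P$ has finite rank $r$ and degree $d\ge2$, then $H^1(P)$ cannot map onto $H^2(P)^r$.

For the last assertion, put $q=p^d$, and consider the alternating map $\det:\mathbb F_q^2\times\mathbb F_q^2\to\mathbb F_q$. Let $a_{ijk}$ be its structure constants over $\mathbb F_p$. Let $P$ be the pro-$p$-group with generators $x_1,\dots,x_{2d}$ and relations
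$$\prod_{i<j}[x_i,x_j]^{a_{ijk}}=1\qquad(1\le k\le d).$$
This group is infinite, and the relations are independent because $\det$ is onto. By [NSW, Proposition 3.9.13], its cup product is $\det$ up to sign. So $P$ is of Demushkin type of degree $d$.

Let $U=\ker\chi$ be a maximal subgroup. Statement (7.2) needs only (D$_1$), since $\mathfrak m$ is uniserial. It gives $\mathrm{cor}\,H^1(U)=\mathbb F_q\chi$. In particular, $\chi$ is a corestriction, so $\mathrm{cor}\,H^2(U)$ contains $\chi\cup H^1(P)=H^2(P)$.

Choose $\psi\in\mathbb F_q\chi\setminus\mathbb F_p\chi$. Then $\psi|_U\ne0$, but
$$\mathrm{cor}(\psi|_U\cup H^1(U))=\psi\cup\mathbb F_q\chi=0.$$
Therefore $\psi|_U\cup H^1(U)\ne H^2(U)$, and $U$ is not of Demushkin type. ∎

The case of degree one recovers the known result on Demushkin groups (see [BN]). The remaining assertions disprove the suggestion on groups of Demushkin type made in [Ch1, Remark 4.7].
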